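\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\ov}{\overline}

\title{Finiteness of Rational Curves on a Weierstrass Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\P^2$ be a very general Weierstrass Calabi-Yau threefold. We prove the analogue of Clemens' finiteness conjecture for all classes of base degree at most 15 and arbitrary fiber degree: outside the zero section and the fibers, the only rational curves which move are bisections invariant under the elliptic involution. We also classify the rational multisections, of any degree, over plane curves of degrees 2 through 13. The proof varies the Weierstrass equation inside the conductor ideal of the plane curve and reduces to the geometry of ruled surfaces.
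\end{abstract}

\maketitle

\section{Introduction}
\noindent
To read a Gromov-Witten invariant as a number of curves, one must know that the curves are isolated. Greer \cite{greer} established this for sections over lines on the elliptic Calabi-Yau threefold over $\P^2$, and counted them by a modular form, as predicted by Huang-Katz-Klemm \cite{hkk}. Here we take up the finiteness problem in higher base degree.

Let $\pi:X\to\P^2$ be the threefold
$$y^2=x^3+Ax+B,\qquad (A,B)\in\A:=H^0(\P^2,\O(12))\oplus H^0(\P^2,\O(18)).$$
It carries the involution $\iota:y\mapsto -y$. We write $H_2(X)=\Z\ell\oplus\Z f$, with $\ell$ a line in the zero section and $f$ a fiber. Rational curves are always irreducible, but may be singular.

\begin{defn}
A rational curve in $X$ is \emph{horizontal} if it lies neither in a fiber nor in the zero section. It has \emph{type} $(d,k)$ if it maps with degree $k$ onto a plane curve of degree $d$. It is a \emph{section} if $k=1$. It is \emph{symmetric} if $k=2$ and $\iota$ exchanges its two sheets.
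\end{defn}

\noindent
Clemens' conjecture for the quintic \cite{clemensicm} has the following counterpart.

\begin{conj}\label{conj}
On a very general $X$, each homology class contains only finitely many horizontal rational curves which are not symmetric.
\end{conj}

\begin{remark}
The exceptions are necessary. Singular fibers and curves in the zero section obviously move, and so does every symmetric curve (Lemma~\ref{move}). The last phenomenon was noticed by Voisin for double octics \cite{voisincdm}.
\end{remark}

\noindent
For the quintic, finiteness is known only in low degree; see \cite{katz}, \cite{jk}, \cite{cotterill}. For $X$, the type $(1,1)$ case is in \cite[\S7]{greer}. That argument rests on Cox's theorem \cite{cox} on the codimension of Mordell-Weil loci in the moduli space of elliptic surfaces (see also \cite{kloosterman}), together with the fact that every Weierstrass equation on a line extends to the plane. The same holds for conics. From degree 3 on, rational plane curves are singular, and the equations which extend form a proper subspace, about which Cox's theorem says nothing. As for multisections, Ulmer \cite{ulmer} proved that a very general elliptic surface over $\P^1$ with a section and $p_g\geq 2$ has no rational ones besides the zero section. The surfaces which matter inside $X$ are special, so we need to bound the codimension in which multisections appear.

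\begin{theorem}\label{sections}
Let $X$ be very general.
\begin{enumerate}
\item For $d\leq 15$ and every $n$, the class $d\ell+nf$ contains only finitely many sections.
\item For $d\leq 14$, the normalization of any section of type $(d,1)$ is an immersion with normal bundle $\O(-1)^{\oplus2}$. Its image in $\P^2$ is nodal, and the elliptic surface over the normalization of the image has Mordell-Weil group $\Z$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{multi}
Let $X$ be very general, and let $k\geq2$ be arbitrary.
\begin{enumerate}
\item For $2\leq d\leq 13$, every horizontal rational curve of type $(d,k)$ is symmetric. In particular, there are none with $k\geq3$.
\item Each class contains only finitely many curves of type $(1,k)$ which are not symmetric.
\item For $d\leq13$, the symmetric curves of type $(d,2)$ form families of dimension exactly one.
\end{enumerate}
\end{theorem}

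\noindent
A curve of type $(d,k)$ has base degree $kd$, so these two theorems give:

\begin{cor}
Conjecture~\ref{conj} holds for the class $D\ell+nf$ whenever $D\leq15$, with no restriction on $n$.
\end{cor}

\noindent
The idea is to fix the plane curve and vary $B$ only by forms in its conductor ideal. These variations make up a complete linear series on the normalization. If the resulting family of curves sweeps out a threefold, the variational method of Clemens, Ein, and Voisin \cite{clemens}, \cite{ein}, \cite{voisin} bounds its dimension. Otherwise it sweeps out a surface, which is a branched cover of a ruled surface, and the branching costs half of the parameters. Neither estimate involves $n$. A similar dichotomy for sections of Fano fibrations appears in \cite{lrt}. For multisections, the borderline case requires a further argument of Grauert-M\"ulich type.

We do not prove Conjecture~\ref{conj} in all base degrees, and this method cannot do so: the linear series has degree $18d-(d-1)(d-2)$, which is negative for $d\geq21$. Nor do we address modularity of the counts in higher degree, for which a program is outlined in \cite{greer2}.

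\section{Elliptic Surfaces}\label{elliptic}
\noindent
Fix integers $h\geq3$ and $0\leq e\leq 6h$, and forms $a\neq0$, $b_0$, $q\neq0$ on $\P^1$ of degrees $4h$, $6h$, $6h-e$. Put $V=H^0(\P^1,\O(e))$. We call the family of Weierstrass surfaces
$$S_\beta:\quad y^2=x^3+ax+b_0+q\beta,\qquad\beta\in V,$$
a \emph{slice}. Only members with nonzero discriminant will be considered.

\begin{lemma}\label{conductor}
Let $\nu:\P^1\to\Gamma\subset\P^2$ be the normalization of a rational curve of degree $d$. Put $h=3d$ and $e=18d-(d-1)(d-2)$, and assume $e\geq0$. There are a form $q$ of degree $6h-e$, vanishing exactly over the singular points of $\Gamma$, and a subspace $\widetilde V\subset H^0(\P^2,\O(18))$ which $\nu^*$ maps isomorphically onto $qV$.
\end{lemma}
\begin{proof}
Let $q$ be an equation of the conductor, which has degree $(d-1)(d-2)$. Then $qV\subset H^0(\Gamma,\O(18))$, and restriction from $\P^2$ to $\Gamma$ is surjective.
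\end{proof}

\noindent
For these values of $h$ and $e$, we record that
\begin{equation}\label{slack}
e-2h=d(15-d)-2.
\end{equation}
This is at least $-2$ for $d\leq15$, at least $12$ for $d\leq14$, and at least $24$ for $2\leq d\leq13$.

Let $K=\C(t)$ be the function field of $\P^1$, and let $F$ be the total space of $\O(e)$. We also write $\beta$ for the fiber coordinate on $F$. The equation of the slice defines an elliptic curve $E$ over $\C(F)=K(\beta)$, and $S_\beta$ is its restriction to the graph of $\beta$. Let $G$ be the absolute Galois group of $\ov K(\beta)$.

\begin{lemma}\label{bline}\
\begin{enumerate}
\item $E(\ov K(\beta))=0$.
\item For every prime $p$, the image of $G$ in $\mathrm{Aut}\,E[p]$ is $SL_2(\mathbb F_p)$.
\item For $b_1\in\ov K$, the group of $\ov K(w)$-points of $y^2=x^3+ax+b_1+w^2$ is generated by the points $(x_i,w)$, where the $x_i$ are the roots of $x^3+ax+b_1$.
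\end{enumerate}
\end{lemma}
\begin{proof}
Over $\ov K$, the curve $E$ defines a rational elliptic surface with singular fibers $I_1,I_1,II^*$. Its Mordell-Weil group is trivial \cite{os}. The product of the two transvections has trace 1, so their vanishing cycles form a basis, and they generate $SL_2(\Z)$.

The surface in (3) has a fiber $IV^*$ at infinity. If the $x_i$ are distinct, there is no other reducible fiber, and the Mordell-Weil group is the lattice $A_2^*$ \cite{os}. The three points have height $2/3$ and sum zero, so they generate. If there is a double root $x_1$, there is also a fiber $I_2$. The group is then $\langle1/6\rangle$, and $(x_1,w)$ has height $2-4/3-1/2=1/6$.
\end{proof}

\section{Ruled Surfaces}
\noindent
In this section, $H$ is an irreducible variety of positive dimension with a generically finite map $\eta\mapsto\beta_\eta$ to $V$. A \emph{cover} is a generically finite dominant map $M\to F$ from an irreducible surface. It is \emph{constant} if $\C(M)$ embeds in $\ov K(\beta)$ over $K(\beta)$.

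\begin{lemma}\label{tangency}
Let $R\subset F$ be a reduced curve without fiber components, of degree $r$ over $\P^1$. Let $\tau$ be the number of points, moving with $\eta$, at which a general graph meets $R$ transversely. Then there is an integer $n\leq e$ with
$$\dim H-1\leq n,\qquad \dim H-1\leq n-\tfrac12(rn-\tau).$$
In particular, $\tau\geq2(\dim H-1)$ when $r=2$.
\end{lemma}
\begin{proof}
Write $\beta_\eta=\beta_{\eta_0}+q_1s_\eta$, where $q_1$ is the greatest common divisor of all the differences and $s_\eta\in H^0(\O(n))$. The $s_\eta$ are sections of the Hirzebruch surface $\mathbb F_n$ with no common point. A general one meets the transform of $R$ only at moving points, and at least $rn$ times with multiplicity. At a point of contact order $m$, every tangent vector to the family, viewed in $H^0(\O(n))$, vanishes to order at least $m-1$. Hence $\dim H\leq n+1-\sum(m-1)$, and $\sum(m-1)\geq(rn-\tau)/2$.
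\end{proof}

\begin{lemma}\label{lift}
Suppose that $\dim H\geq2$, and that the graphs lift, in an algebraic family, to a cover $M$ of degree $\mu$. Then for some $n\geq\dim H-1$, the surface $M$ is birational over $\P^1$ to the total space of $\O(n)$, the lifts are regular sections of $\O(n)$, and in terms of the fiber coordinate $s$,
$$\beta=\alpha_0+\alpha_1s+\dots+\alpha_\mu s^\mu,\qquad \alpha_i\in H^0(\O(e-in)),\quad\alpha_\mu\neq0.$$
In particular, $\mu(\dim H-1)\leq e$.
\end{lemma}
\begin{proof}
Take $M$ smooth and projective over $\P^1$, and blow up until the general lifts $C$ have no common point. Then $n:=C^2\geq\dim H-1>0$. Since $C$ is nef and $K_{M/\P^1}\cdot C=-n$, the relative canonical class is not pseudo-effective. So the general fiber of $M\to\P^1$ has genus zero.

Let $D$ be a horizontal component of the polar divisor of $\beta$. A general $C$ could meet $D$ only at general points of $D$, where $\beta|_C=\beta_\eta$ would have a pole. Thus $C\cdot D=0$. In each reducible fiber, contract the components which miss $C$. We obtain a Hirzebruch surface on which $C^2=n>0$ and $C\cdot D=0$. It is therefore $\mathbb F_n$, and $D$ is the negative section.

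It follows that $\beta$ is a polynomial of degree $\mu$ in $s$. It has no pole along a fiber, because $C$ meets each fiber at a general point.
\end{proof}

\begin{lemma}\label{half}
Suppose that a non-constant cover $M$ contains an algebraic family of rational curves $C_\eta$, with $C_\eta$ dominating the graph of $\beta_\eta$. Then $2\dim H\leq e+5$.
\end{lemma}
\begin{proof}
We may assume $\dim H\geq2$. Let $k$ be the degree of $C_\eta$ over the graph. The fibers of $C_\eta$ are $k$-element subsets of fibers of $M\to F$, so the graphs lift to a component $M'$ of the cover parametrizing such subsets. If $\deg(M'/F)\geq2$, we conclude by Lemma~\ref{lift}.

Otherwise the subsets are monodromy invariant. Then $k=\deg(M/F)$, and $C_\eta$ is the full preimage of the graph. Take $M$ normal and finite over $F$. Let $R_i$ be the horizontal branch curves, let $r_i$ and $\tau_i$ be as in Lemma~\ref{tangency}, and let $k-w_i$ be the number of preimages of a general point of $R_i$.

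Since $M$ is non-constant, each component of its geometric generic fiber has degree $k'\geq2$ over the affine $\beta$-line, and hence has ramification at least $k'-1\geq k'/2$ over that line. This gives $\sum r_iw_i\geq k/2$. Riemann-Hurwitz for $C_\eta\to\P^1$ gives $\sum\tau_iw_i\leq2k-2$. So $\tau_i<4r_i$ for some $i$. Apply Lemma~\ref{tangency} to $R_i$. If $n\geq4$, then
$$\dim H-1<n-\tfrac12r_i(n-4)\leq\tfrac n2+2.$$
If $n<4$, then $\dim H-1\leq n<\frac n2+2$ as well. Hence $2\dim H\leq n+5\leq e+5$.
\end{proof}

\section{Deformation Theory}
\begin{defn}
A \emph{family of degree $k$} in a slice consists of a smooth irreducible variety $H$ of positive dimension, a generically finite map $\eta\mapsto\beta_\eta\in V$, and an algebraic family of pairs $(\varphi_\eta,P_\eta)$. Here $\varphi_\eta:C\to\P^1$ has degree $k$, with $C\simeq\P^1$, and $P_\eta$ is a nonzero $\C(C)$-point of the generic fiber of $S_{\beta_\eta}$ with $\C(C)=K(P_\eta)$. Its \emph{codimension} is $c=e+1-\dim H$.
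\end{defn}

\noindent
We freely shrink $H$ and pass to finite covers. Fix a general $\eta$, and let $h'\leq h$ be the degree of the fundamental line bundle of the minimal Weierstrass model of $S_{\beta_\eta}$. We write $dx/y$ for the invariant differential of that model. View $T=T_\eta H$ as a subspace of $V$, and set
$$\K=\ker\left(T\otimes\O_{\P^1}\to\O(e)\right).$$
This bundle has rank $\dim H-1$, degree at least $-e$, and no sections. Therefore
\begin{equation}\label{split}
\K\simeq\bigoplus\O(-1-a_i),\qquad a_i\geq0,\qquad\sum a_i\leq c.
\end{equation}

For general $t$, the $k$ sheets of $\varphi$ give points $P_1,\dots,P_k$ on the fiber of $S_{\beta_\eta}$ over $t$. Near $\eta$, we get an analytic map
$$ev_t:\eta\mapsto(\beta_\eta(t),P_1,\dots,P_k).$$
A vector $v\in\K_t$ leaves the elliptic curve unchanged to first order. It thus defines a function $\Theta(v)$ on $\varphi^{-1}(t)$, with values $(dx/y)(\partial_vP_i)$. This construction is additive for the group law. We call the generic rank $\rho$ of $\Theta$ the \emph{rank} of the family. The map $ev_t$ has rank $\rho+1$.

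\begin{lemma}\label{regular}
The map $\Theta$ extends to a morphism of sheaves
$$\K\to\varphi_*\omega_{C/\P^1}\otimes\O(-h')\simeq\O(-h')\oplus\O(1-h')^{\oplus(k-1)}.$$
\end{lemma}
\begin{proof}
The isomorphism follows by duality from $\varphi_*\O_C\simeq\O\oplus\O(-1)^{\oplus(k-1)}$.

Let $\mathcal S\to\P^1\times H$ be the family of surfaces $S_{\beta_\eta}$, and let $\widetilde{\mathcal S}$ be its functorial resolution. After shrinking $H$, the fibers $\widetilde S_\eta$ are resolutions of the $S_{\beta_\eta}$, and the curves define a morphism $\Phi:C\times H\to\widetilde{\mathcal S}$.

As $\eta$ is general, a local section of $\K$ extends to a vector field $w$ on an open subset of $\P^1\times H$ which is tangent to $H$ and annihilates $\beta_\eta(t)$. Lifting $w$ with $x$ and $y$ held fixed gives a regular vector field on $\mathcal S$. Vector fields lift to functorial resolutions \cite[Ch.~3]{kollar}; call the lift $\xi$. Let $w'$ be the vector field on $C\times H$ which is tangent to $H$ and has value $w(\varphi_\eta(z),\eta)$ at $(z,\eta)$.

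Then $d\Phi(w')-\xi$ is a regular section of the tangent bundle of $\widetilde S_\eta$ along $C$. At a general point, it is the vertical vector $\partial_wP$ plus a vector tangent to the curve. The form $dx\wedge dt/y$ is regular on $\widetilde S_\eta$, for $t$ a local coordinate, because the minimal Weierstrass model has canonical singularities. Contracting it with our section and pulling back to $C$ shows that $\Theta(w)\,dt$ is regular.
\end{proof}

\begin{prop}\label{bounds}\
\begin{enumerate}
\item If $\rho=0$, then $2c\geq e-3$. If moreover $k=1$, then $2c\geq e$.
\item If $\rho\geq1$, then $c\geq\rho(h'-2)$. If moreover $k=1$, then $c\geq h'-1$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\rho=0$, the points $(t,\beta_\eta(t),P_i)$ sweep out a cover of $F$. It is non-constant by Lemma~\ref{bline}(1). Apply Lemma~\ref{half}, or Lemma~\ref{lift} when $k=1$.

If $\rho\geq1$, the image of $\Theta$ has degree at least $-\rho-c$ by (\ref{split}). By Lemma~\ref{regular}, its degree is at most $\rho(1-h')$, and at most $-h'$ when $k=1$.
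\end{proof}

\begin{lemma}\label{rational}
Fix a general $t$. Let $P,P'$ be points on the fiber of $S_{\beta_\eta}$ over $t$, depending algebraically on $\eta$. Suppose that $(dx/y)(\partial_vP)$ is not identically zero for $v\in\K_t$, and that
$$(dx/y)(\partial_vP')=\lambda\cdot(dx/y)(\partial_vP)\qquad(v\in\K_t)$$
with $\lambda$ independent of $\eta$. Then $\lambda\in\Q$.
\end{lemma}
\begin{proof}
Fix $\beta_\eta(t)$ at a very general value. The elliptic curve is then fixed, and has no complex multiplication since $a(t)\neq0$. Choose a curve in this level set on which $P$ is non-constant. On its smooth completion, $P'^*(dx/y)=\lambda P^*(dx/y)$. So $\lambda$ carries a finite index subgroup of the period lattice into the lattice.
\end{proof}

\section{The Gauss Map}
\noindent
For $k\geq2$, Proposition~\ref{bounds} falls one short of what finiteness requires. This must happen, since symmetric curves move. We now show that they are the only reason.

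\begin{prop}\label{gauss}
Consider a family with $k\geq2$, $\rho=1$, and $h'=h$. Assume one of the following:
\begin{itemize}
\item[(A)] $e\geq2h+21$ and $c\leq h-1$;
\item[(B)] $(h,e,c)=(3,18,1)$.
\end{itemize}
Then $k=2$ and $P_2=-P_1$.
\end{prop}

\begin{proof}
Write the image of $\Theta$ as $\O(2-\delta-h)$. Its degree lies between $-1-c$ and $1-h$, so $\delta\in\{1,2\}$, with $\delta=1$ in case (B). By Lemma~\ref{regular}, it determines a nonzero section $\psi$ of $\omega_C\otimes\varphi^*\O(\delta)$ up to scale. Choose $\psi$ algebraically in $\eta$, and write $\psi=\Psi\,dt$ with $\Psi\in\C(C)$. Let $\Psi_i$ be its value on the $i$-th sheet.

For $v\in T$, let $\gamma_v\in\C(C)$ be the derivative of $\log\Psi$ along $v$, taken at fixed $t$. We claim that $\gamma_v\in H^0(C,\O(D))$, where
$$D=\mathrm{div}(\psi)+2\,\mathrm{Ram}(\varphi),\qquad\deg D=(\delta+4)k-6.$$
Indeed, take local coordinates $z$ on $C$ and $t$ on $\P^1$. Up to a function of $t$ alone, $\Psi=g/t_z$ with $g$ a local equation of $\psi$. The derivative at fixed $t$ is $\partial_v-(t_v/t_z)\partial_z$. For general $\eta$, both $\partial_v\log(g/t_z)$ and $\partial_z\log(g/t_z)$ have at most simple poles, located at zeros of $gt_z$. This proves the claim.

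By degree, every summand of $\varphi_*\O(D)$ has degree at most $\delta+3$. If $\delta=1$ and $k\leq5$, every summand has degree at most 3. Let $\G_0\subset\G\subset\varphi_*\O(D)$ be the saturated subsheaves spanned generically by $1$, and by $1$ together with all the $\gamma_v$. Note that $\deg\G_0\geq0$. Put $j=\mathrm{rk}(\G/\G_0)$.

The bundle $\T=(T\otimes\O)/\ker\Theta$ has rank 2 and is globally generated, and $T$ injects into $H^0(\T)$. Hence $\deg\T\geq\dim H-2$. For general $t$, the map $ev_t$ is locally a submersion onto a surface, and $(\Psi_1,\dots,\Psi_k)$ spans the tangent line to the level curve of $\beta$ on this surface. So the ratios $\Psi_i/\Psi_1$ factor through $ev_t$. In other words, $\gamma_v$ is constant on $\varphi^{-1}(t)$ whenever $v\in\ker d(ev_t)$. Thus $v\mapsto\gamma_v$ induces a generically surjective map
$$\T\to\G/\G_0,$$
and $j\leq2$.

\medskip\noindent
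{\bf Case $j=2$.} Then $\dim H-2\leq\deg\T\leq\deg\G\leq3(\delta+3)$. But $\dim H-2\geq e-h>15$ in case (A), and $\dim H-2=16>12$ in case (B). So this case does not occur.

\medskip\noindent
{\bf Case $j=1$.} Replace $P$ by its trace to $L=K(\Psi)$, which is a rational field by L\"uroth's theorem. This multiplies $\Theta$ by a positive integer, so the trace is nonzero, and $\Psi$, $\delta$, $j$ are unchanged. Distinct sheets of $L$ have distinct values of $\Psi$, so they carry distinct points. We may therefore assume $\C(C)=K(P)=L$.

Send $\eta$ to the minimal polynomial of $\Psi$ over $K$, up to rescaling $\Psi$ by a constant. The differential of this map factors through $v\mapsto\gamma_v\in H^0(\G)/\C$. Since $\G$ has rank 2, the component $H'$ of the fiber through $\eta$ satisfies
\begin{equation}\label{leaf}
\dim H'\geq\dim H-(2\delta+7),
\end{equation}
and $\dim H'\geq\dim H-7$ if $\delta=1$ and $k\leq5$.

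Along $H'$ the field $L$ is fixed, so $P_\eta$ is a $K$-point of the Weil restriction from $L$ to $K$. Tangent vectors to $H'$ are sections of the rank one kernel of $\T\to\G/\G_0$. Hence $ev_t$ has rank one on $H'$, and these points sweep out a cover $M$ of $F$ to which the graphs lift. Its degree $\mu$ is at least 2, because $E(L(\beta))=0$.

In case (A), Lemma~\ref{lift} and (\ref{leaf}) give $2(e-h-10)\leq e$, a contradiction. Case (B) is excluded in Appendix A.

\medskip\noindent
{\bf Case $j=0$.} The ratios $\sigma_i=\Psi_i/\Psi_1$ are independent of $\eta$. By Lemma~\ref{rational} they are rational for general $t$, and hence constant. An element of the monodromy group of $\varphi$ taking sheet $1$ to sheet $i$ multiplies every $\Psi_l$ by $\sigma_i$. Thus $\sigma_i^k=1$, and $\sigma_i=\pm1$. In particular $\Psi^2\in K$.

The points
$$u_i=\sigma_iP_i-P_1$$
have zero derivative along $\K_t$, so they are algebraic functions of $(t,\beta)$. Sending a point of $C$, taken as the first sheet, to the multiset $U=\{u_i\}$ defines a family of rational curves in a fixed cover of $F$. Since $2\dim H>e+5$, this cover is constant by Lemma~\ref{half}. That is, $U$ is stable under $G$. Taking the $i$-th sheet as the first replaces $U$ by $\sigma_i(U-u_i)$, so $U-u_i$ is stable under $G$ too. Consequently $U$ is invariant under translation by $gu_i-u_i$, for all $g\in G$.

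Suppose some $u_i\neq0$. By Lemma~\ref{bline}(1), the translations preserving $U$ form a nonzero finite $G$-stable group. By Lemma~\ref{bline}(2), this group contains $E[p]$ for some prime $p$. So the multiset $\{\sigma_iP_i\}$ is invariant under $E[p]$.

The discriminant curve in $F$ has degree 2 over $\P^1$. By Lemma~\ref{tangency}, $S_{\beta_\eta}$ has at least $2(\dim H-1)\geq34$ fibers of type $I_1$. At most two of them lie over branch points of $K(\Psi)/K$, since $K(\Psi)$ is rational and at most quadratic over $K$. At each of the others, inertia preserves the signs $\sigma_i$ and acts nontrivially on $E[p]$. It fixes at most $p$ elements in any coset of $E[p]$, so it moves at least $k/2$ sheets and contributes at least $k/4$ to the ramification of $\varphi$. This gives $8k\leq2k-2$, which is absurd.

Hence $P_i=\sigma_iP_1$ for all $i$. The $P_i$ are distinct, so $k=2$ and $P_2=-P_1$.
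\end{proof}

\section{Rational Curves on the Threefold}\label{threefold}
\noindent
For general $(A,B)$, the curves $A=0$ and $B=0$ are smooth and transverse, and the discriminant is an irreducible curve of degree 36 whose singularities are 216 cusps \cite[Appendix A]{greer}. None of these curves is rational.

The triples $(A,B,C)$, with $C$ a horizontal rational curve of given class and type $(d,k)$, are parametrized by finitely many irreducible varieties. For very general $X$, only those which dominate $\A$ matter. Let $\I$ be one of them, and put $\epsilon=\dim\I-\dim\A$. Finiteness means that $\epsilon=0$.

Take a general point of $\I$, with plane curve $\Gamma$, and let $h,e,q,\widetilde V$ be as in Lemma~\ref{conductor}. Let $\I_\Gamma\subset\I$ be the locus with this plane curve, and let $H$ be the component through our point of the fiber of $\I_\Gamma\to\A/\widetilde V$. Put $c=e+1-\dim H$ and $m=h-h'$.

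\begin{lemma}\label{count}
For $d\leq15$, the variety $H$ is a family in a slice, $h'\geq3$, and
$$c\leq h-1-3m-\epsilon.$$
If $c=h-1$, then $\Gamma$ is nodal, and its nodes lie off the discriminant.
\end{lemma}
\begin{proof}
We have $m=\sum m_t$, where $\nu^*A$ and $\nu^*B$ vanish at $t$ to orders at least $4m_t$ and $6m_t$. Where $m_t>0$, the functions $A,B$ are local coordinates at $\nu(t)$, so $d\nu$ vanishes to order at least $4m_t-1\geq3m_t$. Thus the normal sheaf of $\nu$ modulo torsion has degree at most $3d-2-3m$. At a general point, the tangent space to a family of plane curves injects into the sections of this line bundle \cite[\S2]{ch}. Apply this to the $PGL_3$-translates of the curves $\Gamma$, which form a family of positive dimension. We find that $\Gamma$ has at most $h-1-3m$ parameters, and that $m\leq d-1$.

In particular $h'\geq3$, so the surfaces are not uniruled and $H\to V$ is generically finite. Now
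$$\dim\A+\epsilon\leq(h-1-3m)+(\dim\A-e-1)+\dim H,$$
which is the stated inequality. It also shows that $\dim H>0$.

If $c=h-1$, equality holds throughout with $m=0$. Then $\Gamma$ is a general rational plane curve, so it is nodal, and $\I_\Gamma$ dominates $\A/\widetilde V$. The value of the discriminant at a node of $\Gamma$ is a nonzero function on $\A/\widetilde V$, so it does not vanish at our general point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
Let $k=1$ and $d\leq15$. By Proposition~\ref{bounds} and (\ref{slack}), either $\rho=0$ and $c\geq e/2\geq h-1$, or $\rho=1$ and $c\geq h-m-1$. In both cases, Lemma~\ref{count} forces
$$\epsilon=0,\qquad m=0,\qquad c=h-1.$$
This proves (1), and shows that $\Gamma$ is nodal.

Now let $d\leq14$. Then $e/2>h-1$, so $\rho=1$. Let $W\to F$ be the Weierstrass threefold defined by the slice. It is smooth, because $q$ and the discriminant have no common zero. Our curve is a section of $W\to\P^1$, and its normal bundle $N$ has degree $e-h$. Since $\rho=1$, the global sections of $N$ generate it generically. Therefore
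$$h^0(N)=e+2-h.$$

Let $\X\to\A$ be the universal threefold, and let $u:\P^1\to X$ be the normalization of the curve. A section of $u^*T_\X$ induces a variation of $\nu$, in a space of dimension $h+2$, and a variation of $(A,B)$. Those sections for which the first vanishes and the second lies in $\widetilde V$ embed in $H^0(N)$. Hence
$$h^0(u^*T_\X)\leq(h+2)+(\dim\A-e-1)+(e+2-h)=\dim\A+3.$$
The map $H^0(u^*T_\X)\to\A$ is onto, because $\I$ dominates $\A$. So $h^0(u^*T_X)\leq3$, and $H^1(u^*T_X)=0$ by Riemann-Roch. The bundle $u^*T_X$ has degree zero and receives the nonzero map $du$ from $\O(2)$. It must be $\O(2)\oplus\O(-1)^{\oplus2}$, with $du$ an isomorphism onto the first summand. Since $\I\to\A$ is generically finite, this applies to every point of $\I$ over a general $X$.

It remains to compute the Mordell-Weil group. A nonzero torsion section would have $\rho=0$, so there is none. Suppose $P,P'$ are two nonzero sections over $\Gamma$. They deform together over $\A$, and so over a finite cover of $H$. They give nonzero maps $\Theta,\Theta':\K\to\O(-h)$. By (\ref{split}) with $c=h-1$, exactly one $a_i$ equals $h-1$ and the rest vanish. So $\Theta'=\lambda\Theta$ for some function $\lambda$ on $H$.

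A very general level set $H'$ of $\lambda$ has codimension at most $h<e/2$. By Proposition~\ref{bounds}(1), every nonzero family of sections over $H'$ has rank one. Lemma~\ref{rational} now gives $\lambda=n_1/n_2\in\Q$. The section $n_2P'-n_1P$ has rank zero over $H'$, so it vanishes. The group is thus finitely generated and torsion-free of rank one.
\end{proof}

\begin{lemma}\label{move}
Every symmetric curve moves in a positive-dimensional family of symmetric curves on $X$.
\end{lemma}
\begin{proof}
The normalization $u:\P^1\to X$ is equivariant for an involution of $\P^1$ with two fixed points. The fixed locus of $\iota$ is a divisor, so $\iota$ has trace 1 on $T_X$ at both image points. By the holomorphic Lefschetz formula, the invariant part of $\chi(u^*T_X)$ is $(3+1)/2=2$. The space of equivariant maps therefore has dimension at least 2 at $u$, while the centralizer of the involution in $PGL_2$ has dimension 1.
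\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi}]
Let $k\geq2$ and $d\leq13$. By (\ref{slack}), we have $(e-3)/2>h-1\geq c$, so $\rho\geq1$. Then
$$\rho(h-m-2)\leq c\leq h-1-3m-\epsilon.$$
This gives $m=0$ and $\epsilon\leq1$, and (3) follows from Lemma~\ref{move}. If $d\geq2$, then $h\geq6$ forces $\rho=1$, and Proposition~\ref{gauss}(A) proves (1). If $d=1$ and $\epsilon=1$, then $\rho=c=1$, and Proposition~\ref{gauss}(B) proves (2).
\end{proof}

\section{Enumerative Consequences}
\noindent
Let $X$ be very general and $d\leq14$. By Theorem~\ref{sections}, each section is a reduced isolated point of $\ov M_0(X,d\ell+nf)$ without automorphisms. The contribution $N^{sec}_{d,n}$ of the sections to the Gromov-Witten invariant is therefore their actual number. As in degree one \cite{greer}, it can be expressed through plane curves. Let $J_{d,n}$ be the number of rational plane curves of degree $d$ over whose normalization the Mordell-Weil group has a generator of height $2n$.

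\begin{prop}
For $d\leq14$ and $n\geq1$, the number $J_{d,n}$ is finite, it vanishes for $n<3d$, and
$$N^{sec}_{d,n}=2\sum_{i\geq1,\ i^2\mid n}J_{d,\,n/i^2}.$$
\end{prop}
\begin{proof}
We saw that $\sum a_i=c$ in (\ref{split}). So $\deg\K=-e$, and $T\subset V$ has no base points. By the proof of Lemma~\ref{tangency}, the graph meets the discriminant curve in $F$ transversely. The elliptic surface thus has $36d$ fibers of type $I_1$ and no other singular fibers. A nonzero section $P$ then has height $6d+2(P\cdot O)$, where $O$ is the zero section. If its class in $X$ is $d\ell+nf$, then $P\cdot O=n-3d$, so $n\geq3d$ and the height is $2n$. The formula follows because the group is $\Z$ and the height is quadratic.
\end{proof}

\section{Appendix A}
\noindent
Here we exclude the case $j=1$ of Proposition~\ref{gauss}(B), keeping the notation of that proof. The form $q$ is constant, so we may write the slice as $y^2=x^3+ax+\beta$. We have $\dim H=18$ and $\dim H'\geq9$.

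Lemma~\ref{lift} forces $\mu=2$ and $n\in\{8,9\}$. In particular $\dim H'\leq10$, so the refinement of (\ref{leaf}) shows that $k=[L:K]\geq6$. Completing the square in $\beta=\alpha_0+\alpha_1s+\alpha_2s^2$ gives
\begin{equation}\label{square}
\beta=b_1+g_{10}^2/g_2,\qquad b_1\in K,\quad g_2\in H^0(\O(2)),\quad g_{10}\in H^0(\O(10)).
\end{equation}
For $n=8$, take $g_2=4\alpha_2$ and $g_{10}=2\alpha_2s+\alpha_1$. For $n=9$, multiply these by the square of a linear form and by that form, respectively.

The tautological point of $E$ over $L(s)$ is an integral combination of the points $(x_i,g_{10}/\sqrt{g_2})$, by Lemma~\ref{bline}(3). Specializing $s$ shows that
$$L=K(P_\eta)\subset L':=K(x_1,x_2,x_3,\sqrt{g_2}).$$
If $x^3+ax+b_1$ were reducible over $K$, we would have $[L':K]\leq4$. So it is irreducible. Moreover $[L':L]\leq12/6=2$, so $\mathrm{Gal}(L'/L)$ fixes one of the three roots. By L\"uroth's theorem, the trigonal curve $x^3+ax+b_1=0$ is rational.

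Thus a general $\beta_\eta$ has the form (\ref{square}), with $x^3+ax+b_1=0$ irreducible and rational. We count parameters. For fixed $g_2$, we have $g_2b_1\in H^0(\O(20))$. Apply Lemma~\ref{tangency} in the total space of $\O(20)$, to the horizontal part of the curve $4a^3+27b_1^2=0$, which has degree 2 over $\P^1$. Each moving transverse intersection is a branch point of the rational trigonal curve, so $\tau\leq4$. Hence $b_1$ has at most 3 parameters. There are 2 parameters for $g_2$ up to scale, and 11 for $g_{10}$. This gives $\dim H\leq16$, a contradiction.

\end{document}
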